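\documentclass[a4paper,12pt]{article}
\usepackage{enumerate,theorem}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}
\usepackage[height=22.5cm,width=15cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Qp}{\mathbb{Q}^{+*}}
\newcommand{\A}{\tilde{\mathcal{A}}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\parag}[1]{\paragraph{\sc{#1.}}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{A short proof of the existence theorem for frescos.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

D. Barlet proved that the Gauss-Manin connection of a proper holomorphic
function defines geometric (a,b)-modules, so that every relative de Rham class
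generates a fresco. We give a short proof of this theorem under the same
hypotheses. The only local computation is a homotopy formula for logarithmic
forms on a resolution, depending on a parameter $\lambda$. For $\lambda=0$ it
defines the operator $b$ on global cohomology. The other values of $\lambda$
show that the exponents are rational and positive. The regularity of the
Gauss-Manin connection, the monodromy theorem and the positivity theorem are
not assumed.

\parag{AMS Classification} 32 S 25, 32 S 40.

\parag{Key words} Fresco, (a,b)-module, Brieskorn module, logarithmic forms.

\tableofcontents

\section*{Introduction}

Let $f:X\to D$ be a proper non constant holomorphic map from a connected
complex manifold to a disc centered at $0$, with no critical point outside
$X_0:=f^{-1}(0)$. The fiber $X_0$ may be non reduced and $X$ need not be
K\"ahler. Let $\hat K^\bullet$ and $\hat I^\bullet$ be the kernel and the image
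of $df\wedge$ in the $f$-adic completion of the holomorphic de Rham complex.
The finiteness theorem of [B.12] says that the hypercohomology groups of these
two complexes are geometric modules for the operators $a:=\times f$ and
$b:=df\wedge d^{-1}$. The existence theorem of [B.12] follows from it: the
class of a smooth form $\omega$ with $d\omega=0=df\wedge\omega$ generates a
{\bf fresco}. We prove both statements.

\smallskip

The proof in [B.12], which goes back to [B.08], has three steps. The complexes
are first replaced by complexes of formal series in $b$; this rests on the
separation and completeness theorems of [B.II] for the local Brieskorn modules.
Then the torsion and the exponents are controlled through the periods, by
Grothendieck's comparison theorem, the regularity theorem, the monodromy
theorem and the positivity theorem of [M.74]. Finally the kernel and the
cokernel of $b$ are bounded by means of the coherent complex
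$\hat K^\bullet/\hat I^\bullet$. The later versions [B.14] and
[B.25, section 2.6] obtain finiteness in the same way.

None of these steps occurs below. We use resolution of singularities, which
also underlies the earlier proofs, and general facts on coherent sheaves. The
cost is that we need Grauert's direct image theorem where [B.12] needs the
Cartan-Serre theorem, and we say nothing about the non proper situations to
which Barlet's method can be adapted.

\smallskip

In section 1 we state the results that we quote. They show at once that our
modules are of finite type over the ring of power series in $a$.

\smallskip

In section 2 we prove that a twisted logarithmic complex on a resolution is
acyclic. This gives a simple pole module $L$ with positive rational exponents.
It also gives a notion of primitive without constant term on $X$, hence the
operator $b$.

\smallskip

In section 3 we deduce the two theorems by comparing our modules with $L$.

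\smallskip

The closest earlier argument is the local study of Barlet and Saito [B-S.07].
They compare the Brieskorn modules of a germ with those of a resolution up to
torsion, an idea which they attribute to H. Hamm. Our lemma \ref{log} i) is in
the proof of their proposition 2.2, and our proposition \ref{alg} plays the
role of their proposition 2.4. Working first over $\C\{s\}$ goes back to
[Br.70]. The description of the Gauss-Manin connection as a connecting map is
due to [K-O.68], and to [K.70] and [St.76] in the logarithmic case. The
homotopy in lemma \ref{log} ii) is classical (see [D.70] and [E-V.92]). The map
$\tilde b$ and the computation of its commutation relation are those which
[B.12] uses on cohomology sheaves. Our contribution is to apply the homotopy to
global forms for all $\lambda$ at once, and to use it to fix the constant of
integration globally. This makes the whole local theory unnecessary.

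\section{Preliminaries.}

\subsection{Definitions.}

We follow the terminology of [B.12]. The algebra
$\A=\{\sum_{\nu\ge0}P_\nu(a)b^\nu\}$, where the $P_\nu$ are polynomials, is the
$b$-adic completion of the $\C$-algebra generated by $a$ and $b$ with the
relation $ab-ba=b^2$. This relation implies
\begin{equation}\label{comm}
 ab^\nu-b^\nu a=\nu\, b^{\nu+1}.
\end{equation}
So if $a$ and $b$ act on a vector space $G$ with $ab-ba=b^2$, each $b^\nu G$ is
stable by $a$, and the $b$-adic completion of $G$ is a left $\A$-module.

An {\bf (a,b)-module} is an $\A$-module $H$ which is free of finite rank over
$\C[[b]]$. It has a {\bf simple pole} if $aH\subset bH$, and it is
{\bf regular} if it embeds in a simple pole one. A regular $H$ has a saturation
$H^\sharp$ by $b^{-1}a$. It is {\bf geometric} if the eigenvalues of $b^{-1}a$
on $H^\sharp/bH^\sharp$ belong to the set $\Qp$ of positive rational numbers.

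For an $\A$-module $G$, let $B(G)$ be the $b$-torsion, and let $\hat A(G)$ be
the set of $x$ such that $\C[[b]]x$ consists of $a$-torsion elements. Then $G$
is called {\bf geometric} if it is of finite type over $\C[[b]]$, if
$\hat A(G)$ contains $B(G)$ and is killed by a power of $a$, and if the
(a,b)-module $G/B(G)$ is geometric.

For a finite set $\Lambda\subset\mathbb{Q}\,\cap\,]0,1]$ put
$$\Xi^{(N)}_\Lambda:=\bigoplus_{\lambda\in\Lambda}\ \bigoplus_{q=0}^N\
  \C[[s]]\,s^{\lambda-1}(\log s)^q ,$$
where $a$ is the multiplication by $s$ and $b$ is the primitive without
constant. A {\bf fresco} is an $\A$-module isomorphic to a submodule with one
generator of some $\Xi^{(N)}_\Lambda\otimes\C^r$.

\subsection{The results that we quote.}

\begin{enumerate}[(A)]
\item {\em Resolution} ([H.64], [B-M.97]). After shrinking $D$, there is a
manifold $Y$ and a proper holomorphic map $\pi:Y\to X$, biholomorphic over
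$X\setminus X_0$, such that $g:=f\circ\pi$ is a monomial
$x_1^{m_1}\cdots x_k^{m_k}$, with $k\ge1$ and all $m_l\ge1$, in suitable
coordinates at each point of $Z:=g^{-1}(0)$.

For $U$ open in $X$, Poincar\'e duality gives
$\pi_*:H^j(\pi^{-1}U,\C)\to H^j(U,\C)$. This map commutes with restriction to
open subsets, and $\pi_*\pi^*=\mathrm{id}$ because $\pi$ has degree one.

\item {\em Direct images} ([Gr.60], [Ba-St.76, ch. III and VI]). If
$\mathcal F$ is coherent on $X$, the sheaves $R^qf_*\mathcal F$ are coherent.
The $f$-adic completion $\mathcal F\mapsto\hat{\mathcal F}$ is exact on
coherent sheaves, and the natural map
$$\C[[s]]\otimes_{\C\{s\}}(R^qf_*\mathcal F)_0\to H^q(X,\hat{\mathcal F})$$
is bijective. The same holds for $g$.

\item {\em Flatness} ([M.66, ch. VI]). On a complex manifold the sheaf of
$\mathscr C^\infty$ functions is flat over $\mathcal O$. Hence the functor
$\mathcal F\mapsto\mathcal F_\infty:=
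\mathcal F\otimes_{\mathcal O}\mathscr C^{\infty,(0,\bullet)}$ is exact, and
$(\mathcal F_\infty,\bar\partial)$ is a fine resolution of $\mathcal F$.

\item {\em Systems with a simple pole} ([C-L.55, ch. 4]). If $R$ is a square
matrix over $\C\{s\}$, the equation $sW'=WR$ has an invertible solution whose
entries are finite sums of terms $h(s)s^\lambda(\log s)^q$, where
$h\in\C\{s\}$ and $\lambda$ is an eigenvalue of $R(0)$.
\end{enumerate}

We use (C) to compute with smooth forms. We need (D) only in section 3.2, after
the finiteness theorem is proved.

\subsection{Finiteness over $\C\{s\}$.}

Let $K^\bullet$ and $I^\bullet$ be the kernel and the image of $df\wedge$ in
$\Omega_X^\bullet$, and let $K_Y^\bullet$ be the kernel of $dg\wedge$ in
$\Omega_Y^\bullet$. Let $\sC$ be the complex of germs along $X_0$ of
$\mathscr C^\infty$ forms on $X$, and let $\sK$ and $\sI$ be the kernel and the
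image of $df\wedge$ in $\sC$. Define $\sK_Y\subset\sC_Y$ in the same way along
$Z$. By (C), the complexes $\sK,\sI,\sK_Y$ are the sections along the special
fiber of the fine resolutions $K^\bullet_\infty$, $I^\bullet_\infty$,
$K^\bullet_{Y,\infty}$.

These three complexes vanish in degree $0$, so we fix $j\ge1$. As $f$ and $g$
are proper, we have
\begin{gather*}
 E:=H^j(\sK)=(R^jf_*K^\bullet)_0,\qquad F:=H^j(\sI)=(R^jf_*I^\bullet)_0,\\
 M:=H^j(\sK_Y)=(R^jg_*K_Y^\bullet)_0 .
\end{gather*}
A germ $h\in\C\{s\}$ acts by multiplication by $h(f)$ or $h(g)$, and $a$
denotes the action of $s$. For a $\C\{s\}$-module $G$ of finite type,
$\hat G=\C[[s]]\otimes_{\C\{s\}}G$ is its $a$-adic completion. Let $i:F\to E$
be induced by the inclusion $\sI\subset\sK$.

\begin{lemma}\label{coh}
The $\C\{s\}$-modules $E,F,M$ are of finite type. The maps $i:F\to E$ and
$\pi^*:E\to M$ have finite dimensional kernels and cokernels. Moreover
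$$\hat E=\mathbb H^j(X,\hat K^\bullet)\qquad\text{and}\qquad
  \hat F=\mathbb H^j(X,\hat I^\bullet).$$
\end{lemma}

\parag{Proof} If $df\wedge\omega=0$, then $d(h(f)\omega)=h(f)\,d\omega$. So the
spectral sequence $R^qf_*K^p\Rightarrow R^{p+q}f_*K^\bullet$ is
$\mathcal O_D$-linear, and $R^jf_*K^\bullet$ is coherent by (B). The same holds
for $I^\bullet$ and $K_Y^\bullet$. Outside $X_0$ we have $I^\bullet=K^\bullet$
and $\pi$ is biholomorphic. So $i$ and $\pi^*$ are the germs at $0$ of maps of
coherent sheaves which are isomorphisms on $D\setminus\{0\}$. This gives the
second assertion. For the last one, tensor the spectral sequence at $0$ by the
flat $\C\{s\}$-module $\C[[s]]$, and map it to the hypercohomology spectral
sequence of the completed complex. By (B) this map is an isomorphism on the
first page. $\hfill\blacksquare$

\section{The action of $b$.}

\subsection{The logarithmic complex.}

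In the coordinates of (A), the sheaf $\Omega_Y^\bullet(\log Z)$ is free over
$\mathcal O_Y$ on the exterior products of the $dx_l/x_l$ for $l\le k$ and the
$dx_l$ for $l>k$. Put
$$\theta:=dg/g,\qquad J^\bullet:=x_1\cdots x_k\,\Omega_Y^\bullet(\log Z),\qquad
  d_\lambda:=d-\lambda\,\theta\wedge\quad(\lambda\in\C).$$
The sheaf $J^\bullet$ does not depend on the coordinates, it is stable by $d$
and by $\theta\wedge$, and
$g\,\Omega_Y^\bullet\subset J^\bullet\subset\Omega_Y^\bullet$. Let
$\sJ\subset\sC_Y$ be the space of sections of $J_\infty^\bullet$ along $Z$.

\begin{lemma}\label{log}
\begin{enumerate}[i)]
\item We have $\sK_Y\subset\sJ$, and for every $\lambda\in\C$ there is an exact
sequence of complexes
$$0\to(\sK_Y,d)\to(\sJ,d_\lambda)\xrightarrow{\ \theta\wedge\ }
  (\sK_Y,d)[+1]\to0 .$$
\item If $\lambda\notin\Qp$, the complex $(\sJ,d_\lambda)$ is acyclic.
\end{enumerate}
\end{lemma}

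\parag{Proof} By (C) it is enough to prove the same statements for the stalks
of $K_Y^\bullet$ and $J^\bullet$ at a point of $Z$. For $l\le k$ let $\iota_l$
be the contraction with $v_l:=m_l^{-1}x_l\,\partial/\partial x_l$. It preserves
$J^\bullet$, and $\iota_l\theta=1$.

i) Any $\omega\in K_Y^\bullet$ satisfies $\theta\wedge\omega=0$, hence
$\omega=\theta\wedge\iota_l\omega$. As $\iota_l\omega\in x_l\Omega_Y^\bullet$,
the coefficients of $\omega$ in the logarithmic basis are divisible by $x_l$
for each $l\le k$. So $\omega\in J^\bullet$, and then
$\omega=\theta\wedge\iota_1\omega\in\theta\wedge J^\bullet$. Conversely, the
kernel and the image of $\theta\wedge$ in $J^\bullet$ consist of holomorphic
forms killed by $dg\wedge$. So both are equal to $K_Y^\bullet$. Finally
$d_\lambda=d$ on $K_Y^\bullet$, and
$\theta\wedge d_\lambda\eta=-d(\theta\wedge\eta)$.

ii) Cartan's formula gives
$$d_\lambda\iota_1+\iota_1d_\lambda=\mathrm{Lie}_{v_1}-\lambda .$$
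The Lie derivative kills the logarithmic basis. So the right hand side acts on
the coefficients, and multiplies a monomial $x^\alpha$ by
$\alpha_1/m_1-\lambda$. In $J^\bullet$ only monomials with $\alpha_1\ge1$
occur, so for $\lambda\notin\Qp$ these factors are bounded away from $0$. Thus
$\mathrm{Lie}_{v_1}-\lambda$ is an automorphism of the stalk of
$(J^\bullet,d_\lambda)$ which is homotopic to zero, and this stalk is acyclic.
$\hfill\blacksquare$

\bigskip

Let $\nabla:M\to M$ be the connecting map of the sequence i) for $\lambda=0$,
that is
$$\nabla[\theta\wedge\eta]=[d\eta]\qquad
  \text{for } \eta\in\sJ^{j-1} \text{ with } \theta\wedge d\eta=0 .$$
{\em The connecting map for an arbitrary $\lambda$ is then $\nabla-\lambda$.}
From $d(h(g)\eta)=h(g)\,d\eta+g\,h'(g)\,\theta\wedge\eta$ we get
\begin{equation}\label{leib}
 \nabla(hx)=h\nabla x+sh'x,\qquad\text{in particular}\qquad
 \nabla a^\nu=a^\nu(\nabla+\nu).
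\end{equation}
So $\nabla$ preserves the $a$-torsion of $M$. It therefore acts on the quotient
$L$ of $M$ by this torsion, which is free of finite rank over $\C\{s\}$.

\begin{cor}\label{L}
For $\lambda\notin\Qp$ the map $\nabla-\lambda$ is bijective on $L$ and on each
$L/a^\nu L$. The operator $b:=a\nabla^{-1}$ on $L$ satisfies $ab-ba=b^2$ and
$b^\nu L=a^\nu L$ for all $\nu$. The completion $\hat L$ is a simple pole
(a,b)-module, on which $b^{-1}a=\nabla$.
\end{cor}

\parag{Proof} By lemma \ref{log} ii), $\nabla-\lambda$ is bijective on $M$. It
is then bijective on the torsion, which has finite dimension, and so on $L$. On
the finite dimensional space $L/a^\nu L$ it is onto, hence bijective.

Multiplying $\nabla a=a\nabla+a$ by $a\nabla^{-1}$ on the left and by
$\nabla^{-1}$ on the right gives $ab=ba+b^2$. As $\nabla+\nu$ is bijective for
$\nu\ge0$, (\ref{leib}) gives $\nabla(a^\nu L)=a^\nu L$. Hence
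$b(a^\nu L)=a^{\nu+1}L$, and $b^\nu L=a^\nu L$ by induction. So $\hat L$ is also
the $b$-adic completion of $L$. It is free of finite rank over $\C[[b]]$,
because $b$ is injective on $L$ and $L/bL$ has finite dimension. The maps
$\nabla^{\pm1}$ and the identity $a=b\nabla$ extend to $\hat L$ by continuity.
$\hfill\blacksquare$

\subsection{Primitives without constant term.}

Let $\xi\in\sC^{j-1}$ be such that $d\xi\in\sK$. Then $\pi^*d\xi$ is a closed
element of $\sK_Y\subset\sJ$. As $(\sJ,d)$ is acyclic, we can write
\begin{equation}\label{dec}
 \pi^*\xi=\eta+\kappa\qquad\text{with}\quad\eta\in\sJ,\quad d\kappa=0 .
\end{equation}
Two choices of $\kappa$ differ by a closed element of $\sJ$, which is exact.

\begin{defn}
The {\bf constant term} of $\xi$ is $c(\xi):=\pi_*[\kappa]\in H^{j-1}(\sC)$.
\end{defn}

The map $c$ is linear. If $\xi$ is closed we may take $\eta=0$, so
$c(\xi)=[\xi]$. If $\xi$ lies in $\sK$ or in $f\sC$ we may take $\kappa=0$, so
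$c(\xi)=0$.

\begin{lemma}\label{btilde}
Every closed $\omega\in\sK^j$ has a primitive $\xi\in\sC^{j-1}$ with
$c(\xi)=0$. The formula $\tilde b[\omega]:=[df\wedge\xi]$ defines a linear map
$\tilde b:E\to F$, and $a\tilde b=\tilde b(a+i\tilde b)$.
\end{lemma}

\parag{Proof} The form $\pi^*\omega\in\sJ$ is exact, so
$[\omega]=\pi_*\pi^*[\omega]=0$ in $H^j(\sC)$. Take any primitive of $\omega$
and subtract a closed form representing its constant term. This gives $\xi$,
which is unique up to an exact form $d\zeta$. The form $df\wedge\xi$ is closed.
Its class in $F$ depends only on $\omega$, because
$df\wedge d\zeta=-d(df\wedge\zeta)$. If $\omega=d\beta$ with $\beta\in\sK$, we
may take $\xi=\beta$, and then $df\wedge\xi=0$. So $\tilde b$ is well defined.

Finally $f\xi$ is a primitive of $f\omega+df\wedge\xi$, and $c(f\xi)=0$. Hence
$\tilde b(a+i\tilde b)[\omega]=[df\wedge f\xi]=a\tilde b[\omega]$.
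$\hfill\blacksquare$

\bigskip

Put $b:=i\tilde b$ on $E$ and $b:=\tilde b\,i$ on $F$. By the lemma
$ab-ba=b^2$ on both spaces, and $i$ commutes with $a$ and $b$.

\begin{lemma}\label{phi}
The map $\varphi:E\to L$ induced by $\pi^*$ commutes with $b$.
\end{lemma}

\parag{Proof} Take $\omega$ and $\xi$ as in lemma \ref{btilde}, and decompose
$\pi^*\xi$ as in (\ref{dec}). Then
$\pi^*[\omega]=[d\eta]=\nabla[\theta\wedge\eta]$. So we have in $L$
$$b\,\varphi[\omega]=[dg\wedge\eta]\qquad\text{and}\qquad
  \varphi\,b[\omega]=[dg\wedge\eta]+[dg\wedge\kappa].$$
We know that $\pi_*[\kappa]=0$ and that $\pi$ is biholomorphic outside $Z$. So
$\kappa=d\zeta$ over a small punctured disc, and there
$dg\wedge\kappa=-d(dg\wedge\zeta)$. The section of the coherent sheaf
$R^jg_*K_Y^\bullet$ defined by $dg\wedge\kappa$ is therefore supported at $0$.
Its germ is a torsion element of $M$, and vanishes in $L$.
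$\hfill\blacksquare$

\parag{Remarks}
\begin{enumerate}[i)]
\item The constant term, and hence $b$, does not depend on $\pi$. Indeed two
resolutions are dominated by a third one, and a map of resolutions
$\rho:Y'\to Y$ satisfies $\rho^*\sJ\subset\sJ'$ and $\rho_*\rho^*=\mathrm{id}$.
\item For $j=1$ the function $\eta$ vanishes on $Z$ and $\kappa$ is locally
constant. So $c(\xi)=0$ means that $\xi$ vanishes on $X_0$, which is the
normalization of [B.12, section 4.1].
\item In [B.12, section 4.2] the operator $b$ is represented by a formal
variable, in complexes whose differential sends $b\xi$ to
$b\,d\xi-df\wedge\xi$. This is again the rule $b[d\xi]=[df\wedge\xi]$. These
complexes do not by themselves fix the constant of integration, as the case
$\xi=1$ shows, and this is why we have fixed it explicitly. See also the remark
at the end of section 3. $\hfill\square$
\end{enumerate}

\section{The existence theorem.}

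We keep the hypotheses of the introduction: $X$ is a connected complex
manifold, $f:X\to D$ is holomorphic, proper and non constant, and $df$ does not
vanish outside $X_0$.

\begin{thm}\label{existence}
Let $\omega$ be a $\mathscr C^\infty$ form of degree $p+1$ on $X$ with
$d\omega=0=df\wedge\omega$, and let $\hat E=\mathbb H^{p+1}(X,\hat K^\bullet)$.
Then the $\A$-module generated by the class of $\omega$ in
$\hat E/B(\hat E)$ is a fresco.
\end{thm}

Here the germ of $\omega$ along $X_0$ is a closed element of $\sK$, and its
class is taken through the map $E\to\hat E$, for $j=p+1$.

\subsection{The finiteness theorem.}

\begin{prop}\label{alg}
Let $G$ be a $\C\{s\}$-module of finite type, with a $\C$-linear operator $b$
such that $ab-ba=b^2$. Let $\psi:G\to L$ be a $\C\{s\}$-linear map which
commutes with $b$ and has finite dimensional kernel and cokernel. Then the
$a$-adic and $b$-adic topologies of $G$ coincide, $\hat G$ is a geometric
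$\A$-module, and $\psi$ embeds $\hat G/B(\hat G)$ in $\hat L$.
\end{prop}

\parag{Proof} The kernel $T$ of $\psi$ is stable by $a$ and $b$. The operator
$a$ is nilpotent on $T$ and on the cokernel, which are $\C\{s\}$-modules of
finite length. By (\ref{comm}) every positive power of $b^2$ has trace zero on
$T$, so $b$ is nilpotent on $T$ too. Choose $N$ such that
$$a^NT=b^NT=0\qquad\text{and}\qquad a^NL\subset\psi(G).$$

As $b$ is injective on $L$, we have $b^NG\cap T=b^NT=0$. Also $\psi(b^NG)$
contains $b^Na^NL=a^{2N}L$. So the subspace
$$G':=b^NG\cap\psi^{-1}(a^{2N}L),$$
which is stable by $a$ and $b$, is mapped bijectively onto $a^{2N}L$. By
corollary \ref{L} it follows that $a^\nu G'=b^\nu G'$ for all $\nu$. Both
$a^{2N}G$ and $b^{2N}G$ lie in $\psi^{-1}(a^{2N}L)=G'\oplus T$, so $a^{3N}G$
and $b^{3N}G$ lie in $G'$. Therefore
$$a^{\nu+3N}G\subset b^\nu G\qquad\text{and}\qquad
  b^{\nu+3N}G\subset a^\nu G .$$
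The two topologies coincide, and $\hat G$ is an $\A$-module.

By flatness of $\C[[s]]$ the sequence $0\to T\to\hat G\to\hat L$ is exact, and
it is $\A$-linear by continuity. Hence $\hat G$ is of finite type over
$\C[[b]]$. As $a$ and $b$ are injective on $\hat L$, we have
$B(\hat G)=\hat A(\hat G)=T$. The (a,b)-module $H:=\hat G/T\subset\hat L$ is
regular, and
$$b^N\hat L=a^N\hat L\subset H\subset H^\sharp\subset\hat L .$$
So $H^\sharp/bH^\sharp$, with the action of $b^{-1}a=\nabla$, is a sub-quotient
of $\hat L/b^{N+1}\hat L=L/a^{N+1}L$. By corollary \ref{L} its eigenvalues lie
in $\Qp$. $\hfill\blacksquare$

\begin{thm}\label{finiteness}
For every $j\ge0$ the $\A$-modules $\mathbb H^j(X,\hat K^\bullet)$ and
$\mathbb H^j(X,\hat I^\bullet)$ are geometric.
\end{thm}

\parag{Proof} They vanish for $j=0$. For $j\ge1$ they are $\hat E$ and $\hat F$.
By lemmas \ref{coh} and \ref{phi}, the proposition applies to $\varphi:E\to L$
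and to $\varphi\circ i:F\to L$. $\hfill\blacksquare$

\subsection{Asymptotic expansions.}

Theorem \ref{existence} now follows from the embedding theorem of [B.09]. In
our situation the embedding can be written down directly.

\parag{Proof of theorem \ref{existence}} By proposition \ref{alg} it is enough
to embed $\hat L$ in some $\Xi_\Lambda^{(N)}\otimes\C^r$. Choose a basis
$e_1,\dots,e_r$ of $L$ over $\C\{s\}$. By (\ref{leib}) we have
$\nabla x=sx'+Rx$ for a matrix $R$ over $\C\{s\}$. By corollary \ref{L} the
eigenvalues of $R(0)$ lie in $\Qp$. With $W$ as in (D), put
$$\Phi(x):=s^{-1}Wx\qquad\text{for } x\in\hat L=\C[[s]]^r .$$
This map takes its values in some $\Xi_\Lambda^{(N)}\otimes\C^r$ and commutes
with $a$. It is injective because $\det W\neq0$. We have
$$(s\,\Phi(x))'=s^{-1}W(Rx+sx')=\Phi(\nabla x),$$
and only positive powers of $s$ occur in $s\,\Phi(x)$. Hence
$b\,\Phi(\nabla x)=s\,\Phi(x)=\Phi(b\nabla x)$. As $\nabla$ is onto, $\Phi$
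commutes with $b$. It is then $b$-adically continuous, and so $\A$-linear.
$\hfill\blacksquare$

\parag{Remark} The map $\Phi\circ\varphi$ is the period map of
[B.12, section 4.3], written in a suitable basis. Indeed, the period of
$x=[\theta\wedge\eta]$ on a horizontal family of cycles $\gamma_s$ is
$P(x)=s^{-1}\int_{\gamma_s}\eta$, and Stokes' formula gives
$(sP(x))'=P(\nabla x)$. So the row $(sP(e_1),\dots,sP(e_r))$ solves $sw'=wR$.
Every solution is obtained in this way, because the fiber of
$R^jg_*K_Y^\bullet$ at $s\ne0$ is $H^{j-1}(f^{-1}(s),\C)$.

Thus our $b$ acts on periods as $\int_0^s$, as it does in [B.12]. Any operator
on $\hat E$ with this property commutes with $\varphi$, so it agrees with ours
modulo torsion and gives the same frescos. If it also satisfies $ab-ba=b^2$,
the proof of proposition \ref{alg} applies to it unchanged, with $\hat E$ and
$\hat L$ in place of $G$ and $L$. The same is true for $\hat F$. So the two
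theorems do not depend on our way of constructing $b$. $\hfill\square$

\section*{Bibliography}

\begin{itemize}

\item{[Ba-St.76]} B\u{a}nic\u{a}, C. and St\u{a}n\u{a}\c{s}il\u{a}, O.
{\it Algebraic methods in the global theory of complex spaces}, Wiley (1976).

\item{[B.II]} Barlet, D. {\it Sur certaines singularit\'es d'hypersurfaces II},
J. Alg. Geom. 17 (2008), p. 199-254.

\item{[B.08]} Barlet, D. {\it Two finiteness theorem for (a,b)-modules},
arXiv:0801.4320.

\item{[B.09]} Barlet, D. {\it P\'eriodes \'evanescentes et (a,b)-modules
monog\`enes}, Bollettino U.M.I. (9) II (2009), p. 651-697.

\item{[B.12]} Barlet, D. {\it Asymptotics of a vanishing period: General
existence theorem and basic properties of frescos}, arXiv:1201.2757.

\item{[B.14]} Barlet, D. {\it A finiteness theorem for $S$-relative formal
Brieskorn modules}, arXiv:1207.4013, version 2 (2014).

\item{[B.25]} Barlet, D. {\it Generalized Brieskorn Modules III. The algebra
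$\A_{conv.}$}, arXiv:2510.20879.

\item{[B-S.07]} Barlet, D. and Saito, M. {\it Brieskorn modules and Gauss-Manin
systems for non-isolated hypersurface singularities}, J. Lond. Math. Soc. (2)
76 (2007), p. 211-224.

\item{[B-M.97]} Bierstone, E. and Milman, P. {\it Canonical desingularization
in characteristic zero by blowing up the maximum strata of a local invariant},
Invent. Math. 128 (1997), p. 207-302.

\item{[Br.70]} Brieskorn, E. {\it Die Monodromie der isolierten
Singularit\"aten von Hyperfl\"achen}, Manuscripta Math. 2 (1970), p. 103-161.

\item{[C-L.55]} Coddington, E. and Levinson, N. {\it Theory of ordinary
differential equations}, McGraw-Hill (1955).

\item{[D.70]} Deligne, P. {\it \'Equations diff\'erentielles \`a points
singuliers r\'eguliers}, Lect. Notes in Math. 163, Springer (1970).

\item{[E-V.92]} Esnault, H. and Viehweg, E. {\it Lectures on vanishing
theorems}, DMV Seminar 20, Birkh\"auser (1992).

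\item{[Gr.60]} Grauert, H. {\it Ein Theorem der analytischen Garbentheorie und
die Modulr\"aume komplexer Strukturen}, Publ. Math. IHES 5 (1960), p. 5-64.

\item{[H.64]} Hironaka, H. {\it Resolution of singularities of an algebraic
variety over a field of characteristic zero I, II}, Ann. of Math. 79 (1964),
p. 109-326.

\item{[K.70]} Katz, N. {\it The regularity theorem in algebraic geometry},
Actes du Congr\`es Intern. Math. (Nice 1970), vol. 1, p. 437-443.

\item{[K-O.68]} Katz, N. and Oda, T. {\it On the differentiation of de Rham
cohomology classes with respect to parameters}, J. Math. Kyoto Univ. 8 (1968),
p. 199-213.

\item{[M.66]} Malgrange, B. {\it Ideals of differentiable functions}, Oxford
Univ. Press (1966).

\item{[M.74]} Malgrange, B. {\it Int\'egrales asymptotiques et monodromie},
Ann. Sc. \'Ec. Norm. Sup. 7 (1974), p. 405-430.

\item{[St.76]} Steenbrink, J. {\it Limits of Hodge structures}, Invent. Math.
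31 (1976), p. 229-257.

\end{itemize}

\end{document}
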